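\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture ${\rm RS}(L/K)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Conj}{Conj}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}

\begin{document}

\title[Artin $\mathscr{L}$-invariants and the leading term conjecture]{The integrality of Artin $\mathscr{L}$-invariants\\ and the leading term conjecture}
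\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the class of Galois extensions of number fields that are unramified at infinity, we prove that the non-commutative Rubin-Stark Conjecture is equivalent to the equivariant Tamagawa number conjecture for $\mathbb{G}_m$. For arbitrary Galois extensions, it implies the odd part of the latter conjecture and all of Chinburg's root number conjecture. The main tool is an unconditional characterisation of reduced norms of units, for Galois groups of number fields, in terms of Whitehead orders.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Stark's conjecture has a hierarchy of integral refinements. We show that one of the weakest of them essentially implies the strongest.

Let $L/K$ be a finite Galois extension of number fields with group $G$. Let $S$ be a finite set of places of $K$ containing the archimedean and the ramified places. Let $T$ be a finite set of places, disjoint from $S$, such that the group $\co^\times_{L,S,T}$ of $S$-units of $L$ congruent to $1$ above $T$ is torsion-free. Write $Y_{L,S}$ for the free abelian group on the places of $L$ above $S$, $X_{L,S}$ for its subgroup of degree zero, and $R_{L,S}:\RR\otimes\co^\times_{L,S,T}\to\RR\otimes X_{L,S}$ for the Dirichlet isomorphism $u\mapsto-\sum_w\log|u|_w\cdot w$.

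Suppose that a proper subset $V$ of $S$, of cardinality $a$, splits completely in $L$. For each irreducible character $\chi$ of $G$, the series $L_{S,T}(\chi,s)$ then vanishes to order at least $a\chi(1)$ at $s=0$. The $T$-modified Artin $\mathscr{L}$-invariant of $\varphi\in\Hom_G(\co^\times_{L,S,T},X_{L,S})$ is
\[
\mathscr{L}^a_T(\varphi):=\Bigl({\sum}_\chi e_\chi\lim_{s\to0}s^{-a\chi(1)}L_{S,T}(\check\chi,s)\Bigr)\cdot\Nrd_{\RR[G]}(\varphi\circ R_{L,S}^{-1}),
\]
where $e_\chi$ is the central idempotent of $\chi$ and $\check\chi$ is the contragredient.

Burns, Macias Castillo and Seo \cite{BMS} derive many properties of these invariants from the leading term conjecture ${\rm LTC}(L/K)$ of \cite{Bu11}, that is, from the equivariant Tamagawa number conjecture for $\mathbb{G}_m$. Their results describe Fitting invariants of Selmer groups and annihilators of class groups. The weakest of them is a bound on denominators. It involves the Whitehead order $\xi(\ZZ[G])$ of \cite{BS1}, whose completion $\xi(\ZZ_p[G])$ at a prime $p$ is the $\ZZ_p$-span of the reduced norms of all square matrices over $\ZZ_p[G]$.

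\begin{conjecture}
For all $S$, $T$, $V$ and $\varphi$ as above, $\mathscr{L}^a_T(\varphi)\in\xi(\ZZ[G])$.
\end{conjecture}

This is the non-commutative Rubin-Stark Conjecture of Burns and Sano \cite{BS2}, rewritten by means of \cite[Lem.~4.13]{BMS}. If $G$ is abelian, then $\xi(\ZZ[G])=\ZZ[G]$ and it is Rubin's conjecture \cite[Conj.~B$'$]{Ru}.

\subsection{}
Our main result is a converse to \cite[Th.~6.1]{BMS}. We call an extension \emph{unramified at infinity} if every archimedean place splits completely in it. This is automatic if $K$ is totally imaginary or $L$ is totally real.

\begin{theorem}\label{main}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] ${\rm RS}(L/K)$ holds for every nilpotent Galois extension of number fields that is unramified at infinity.
\item[(b)] ${\rm LTC}(L/K)$ holds for every Galois extension of number fields that is unramified at infinity.
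\end{itemize}
They imply that every Galois extension of number fields $L/K$ satisfies
\begin{itemize}
\item[(c)] the Strong Stark Conjecture, and the $p$-part of ${\rm LTC}(L/K)$ for every odd $p$;
\item[(d)] Chinburg's conjecture \cite{Ch} that $\Omega(L/K,3)$ is equal in $\Cl(\ZZ[G])$ to the root number class $W_{L/K}$.
\end{itemize}
\end{theorem}

No main conjecture, derivative formula, or hypothesis on $\mu$-invariants or $p$-adic regulators is assumed. The theorem does not prove new cases of Stark's conjecture. We also do not deduce from (a) the full $2$-part of ${\rm LTC}(L/K)$ when a real place ramifies.

The implication from (a) to (b) may be unexpected. The leading term conjecture asserts that a certain central element is the reduced norm of a unit. Assertion (a) can at best show that it is a linear combination of reduced norms, which for a single group is much weaker (see Remark \ref{Q8}). The following unconditional result shows that the difference disappears when all extensions are considered together. We write $R(-)$ for the ring of virtual $\overline{\QQ}_p$-valued characters with open kernel, and $G_K$ for the absolute Galois group of $K$.

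\begin{theorem}\label{whitehead}
Let $K$ be a number field, $p$ any prime and $f:R(G_K)\to\overline{\ZZ}_p^\times$ a $\Gal(\overline{\QQ}_p/\QQ_p)$-equivariant homomorphism. For each Galois extension $L/F$ of number fields containing $K$, set
\[
\lambda_{L/F}:={\sum}_\chi f(\Ind_{G_F}^{G_K}\chi)\,e_\chi,
\]
where $\chi$ runs over the irreducible characters of $\Gal(L/F)$. If $\lambda_{L/F}\in\xi(\ZZ_p[\Gal(L/F)])$ for all $L/F$, then $\lambda_{L/F}\in\Nrd(\ZZ_p[\Gal(L/F)]^\times)$ for all $L/F$.
\end{theorem}

In the proof of \cite[Th.~5.5]{BMS} the leading term conjecture enters only through an equality of lattices: the regulator maps the reduced determinant of the Weil-\'etale complex onto $\xi(\ZZ[G])\cdot\theta^*_{L/K,S,T}(0)$, where $\theta^*_{L/K,S,T}(0)$ is the equivariant leading term. Call this equality ${\rm LTC}_\xi(L/K)$. The next result has no restriction at infinity.

\begin{corollary}\label{lattice}
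Fix a number field $K$. Then ${\rm LTC}(L/F)$ holds for all Galois extensions $L/F$ of number fields containing $K$ if and only if ${\rm LTC}_\xi(L/F)$ holds for all of them.
\end{corollary}

\subsection{}
For abelian extensions, Bullach, Burns, Daoud and Seo \cite{BBDS} proposed to derive the leading term conjecture from Rubin's conjecture. They introduced limit arguments that remove Euler factors, as did Dasgupta, Kakde and Silliman \cite{DKS} after them. Our treatment of abelian extensions builds on this idea and on Wiles's use of auxiliary primes to avoid trivial zeros \cite{Wi}. For non-abelian extensions, Burns and Sano \cite{BS2} deduce the $p$-part of the leading term conjecture, for odd $p$, from a non-commutative main conjecture, a generalised Gross-Stark conjecture and a semisimplicity hypothesis.

The congruences that we use go back to Wall \cite{Wa}. They are versions of those used by Ritter and Weiss \cite{RW} and by Kakde \cite{Ka} to prove main conjectures, and Proposition \ref{criterion} is a variant of their descriptions of $K_1$. The new point is that these congruences are \emph{linear}, and so pass to linear combinations of reduced norms. They involve induced characters, while a Whitehead order only sees irreducible ones. This gap can be closed by enlarging the Galois group.

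\subsection{}
In \S\ref{alg} we collect the algebra that we need, and in \S\ref{wh} we prove Theorem \ref{whitehead}. In \S\ref{ltc} we relate $\mathscr{L}$-invariants to the leading term conjecture and prove Corollary \ref{lattice}. Abelian extensions are treated in \S\ref{ab}, and the proof of Theorem \ref{main} is completed in \S\ref{last}.

\section{Non-commutative algebra}\label{alg}

Throughout, $p$ is a prime and $\co$ is the valuation ring of a finite unramified extension of $\QQ_p$, with Frobenius automorphism $\phi$.

\subsection{Homomorphisms on characters}\label{homs}
Let $G$ be a finite group. Write $U_\co(G)$ for the group of homomorphisms $R(G)\to\overline{\ZZ}_p^\times$ that commute with $\Gal(\overline{\QQ}_p/\co[1/p])$. For a square matrix $x$ over $\co[G]$ and a character $\chi$, let $\Det(x)(\chi)$ be the determinant of $x$ in a representation of character $\chi$. Thus $\Nrd(x)=\sum_\chi\Det(x)(\chi)e_\chi$. The group
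\[
D_\co(G):=U_\co(G)/\Det(\co[G]^\times)
\]
is finite. We use the following standard facts (see \cite{Fr,Ol,Ta}).

\begin{itemize}
\item[(F1)] The subgroups $\Det(\co[G]^\times)$ are respected by passage to quotient groups and by the operations
\[
(\Res f)(\chi)=f(\Ind\chi),\qquad(\Ind f)(\chi)=f(\Res\chi),\qquad(\theta f)(\chi)=f(\theta\chi),
\]
where $\theta$ is a virtual character realised over $\co[1/p]$.
\item[(F2)] (Taylor \cite[Ch.~8]{Ta}) The map $D_{\ZZ_p}(G)\to D_\co(G)$ is injective.
\item[(F3)] (Wall, see \cite[Th.~7.3]{Ol}) If $G$ is a $p$-group, every element of finite order of $\Det(\co[G]^\times)$ has the form $\Det(\zeta g)$, with $g\in G$ and $\zeta\in\co$ a root of unity.
\end{itemize}

For $H\le G$, let $f_H$ be the element of $\overline{\QQ}_p[H^{\rm ab}]$ whose value at each linear character $\psi$ is $f(\Ind_H^G\psi)$. For a matrix $x$, the element $\Det(x)_H$ is the determinant of $x$ in the monomial representation of $G$ over $\co[H^{\rm ab}]$. This description makes sense over any commutative coefficient ring.

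\subsection{Wall's congruences}
Let $P$ be a finite $p$-group, $A$ an abelian normal subgroup and $Q=P/A$. Set $\fG=\prod_H\ZZ[A]$, where $H$ runs over the subgroups with $A\le H\le P$. A finite $Q$-set $Y$ with a $Q$-equivariant map $w:Y\to A$ defines the element $(\sum_{y\in Y^H}w(y))_H$ of $\fG$. These elements span a subring $\fB=\fB(P,A)$ of $\fG$, since one can form products of $Q$-sets. For a torsion-free ring $R$ we write $\fB_R\subseteq\fG_R$ for the scalar extensions.

By counting orbits on the fibres of $w$, one sees that each $(b_H)_H\in\fB_\co$ has the following properties.
\begin{itemize}
\item[(W1)] If $A$ is central, then $\sum_{x\in Q}b_{\langle A,x\rangle}\in|Q|\cdot\co[A]$.
\item[(W2)] If $|Q|=p$, then the coefficients of $1$ in $b_A$ and $b_P$ are congruent modulo $p$.
\end{itemize}

Let $\Gamma$ be either trivial or isomorphic to $\ZZ_p$. Set $R=\co[[\Gamma]]$ and extend $\phi$ to $R$ by $\gamma\mapsto\gamma^p$. If $[H:A]=p^j$, let $\ver_H:R[H^{\rm ab}]\to R[A]$ be the ring homomorphism given by $\phi^j$ on $R$ and by the transfer on $H^{\rm ab}$. It is $\ZZ_p$-linear.

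\begin{lemma}\label{wall}
For every square matrix $x$ over $R[P]$ one has $(\ver_H\Det(x)_H)_H\in\fB_R$.
\end{lemma}

\begin{proof}
By continuity we can assume that $x=1-b$, where each entry of $b$ is a finite sum of terms $rg$ with $g\in P$, $r\in R$ and $\phi(r)=r^p$. Introduce a variable $s$ with $\phi(s)=s^p$. Amitsur's formula \cite{Am} writes $\Det(1-sb)_H$ as a product, over primitive cyclic words in these terms, of factors $\Det(1-tg)_H$. Here $g\in P$, $t\in sR[s]$ and $\phi(t)=t^p$, and the list of pairs $(t,g)$ does not depend on $H$.

Fix such a pair. Then
\[
\Det(1-tg)_H=\prod(1-t^m\,y^{-1}g^my),
\]
where the product is over the cycles of $g$ on $P/H$, with $yH$ a point of the cycle and $m$ its length. Let $e$ be the order of $g$ in $Q$. Put $Y=\langle g\rangle A\backslash P$ and $w(y)=y^{-1}g^ey$. The cycles correspond to the $H$-orbits $o$ in $Y$. Under this correspondence $e|o|=m[H:A]$, and the transfer of $y^{-1}g^my$ is $\prod_{y'\in o}w(y')$. Hence
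\[
\ver_H\Det(1-tg)_H^{-1}=\prod_o\Bigl(1-t^{e|o|}\prod_{y\in o}w(y)\Bigr)^{-1}=\sum_{n\ge0}t^{en}\sum_{D\in({\rm Sym}^nY)^H}w(D),
\]
where $w$ is extended multiplicatively to the symmetric powers of $Y$. As $H$ varies, this defines an element of the group $1+s\fB_R[[s]]$. The polynomial $(\ver_H\Det(1-sb)_H)_H$ therefore has coefficients in $\fB_R$, and we put $s=1$.
\end{proof}

\subsection{A criterion for $p$-groups}

\begin{proposition}\label{criterion}
Let $P$ be a finite $p$-group and $u\in U_\co(P)$. Assume that
\begin{itemize}
\item[(i)] $u_H\in\co[H^{\rm ab}]$ for every $H\le P$;
\item[(ii)] $(\ver_Hu_H)_H\in\fB(P',A)_\co$ for every subquotient $P'$ of $P$ and every abelian normal subgroup $A$ of $P'$.
\end{itemize}
Then $u\in\Det(\co[P]^\times)$.
\end{proposition}

\begin{proof}
By Lemma \ref{wall}, the hypotheses are preserved if $u$ is multiplied by an element of $\Det(\co[P]^\times)$. We use induction on $|P|$, the abelian case being clear. If $P$ is not abelian, it contains a central commutator $z$ of order $p$, so that some $g_0\in P$ is conjugate to $zg_0$. By induction we can assume that $u$ is trivial on $R(P/\langle z\rangle)$. Then $u_H\equiv1\pmod{1-z}$ whenever $z\in H$. Note also that
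\begin{equation}\label{z}
(1-z)^n/n\in(1-z)\ZZ_p[z]\qquad(n\ge1).
\end{equation}

Write $\log u(\chi)=\sum_g\ell_g\chi(g)$, where $g$ runs over the set $\Conj(P)$ of conjugacy classes. We claim that each $\ell_g$ belongs to $\co$. Let $C$ be the centraliser of $g$ and $A=\langle g,z\rangle$, a central subgroup of $C$. If $x\in C\setminus A$ and $H=\langle A,x\rangle$, then $\ver_H(z)=z^{[H:A]}=1$, and so $\ver_Hu_H=1$. Thus (W1) for $(C,A)$ gives $u_A\equiv1\pmod{[C:A]}$. It follows that $\log u_A\in[C:A]\co[A]$, where we use \eqref{z} if $C=A$. The coefficient of $g$ in $\log u_A$ is $[C:A]\ell_g$, and this proves the claim.

The element $\sum\ell_gg$ of $\co[\Conj(P)]$ maps to zero in $\co[\Conj(P/\langle z\rangle)]$, and so is the image of an element of $(1-z)\co[P]$. Since $(1-z)g_0$ has image zero, it is the image of an element of $(1-z)I$, with $I$ the augmentation ideal. By \eqref{z} and the inversion of power series over $\ZZ_p[z]$, the logarithm maps $1+(1-z)I$ onto $(1-z)I$. After dividing $u$ by an element of $\Det(1+(1-z)I)$, we can therefore assume that its values are roots of unity.

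By (F3) we now have $u_H=\zeta_Hh_H$, with $h_H\in H^{\rm ab}$ and $\zeta_H$ a root of unity. Also $u_P=1$, since $z$ is a commutator. Suppose that $H$ has index $p$ in $H'$ and $u_{H'}=1$. Then (W2) for $(H'/[H,H],H^{\rm ab})$ gives $h_H=1$. Further, $\zeta_H=u(\Ind_H^P1)=1$, since $\Ind_H^{H'}1$ is a sum of linear characters. Hence $u_H=1$ for all $H$. As $P$ is monomial, $u=1$.
\end{proof}

\subsection{Induction theorems}
Let $G$ be any finite group, and assume that $\co$ contains the $|G|$-th roots of unity of order prime to $p$. For $f\in U_\co(G)$, write $\bar f$ for its reduction to $\overline{\mathbb{F}}_p^\times$. We record two facts.

\begin{itemize}
\item[(F4)] There is an integer $n$ prime to $p$ such that $f^n=\prod_E\Ind_E^G(\theta_E\Res_Ef)$. Here $E$ runs over $p$-elementary subgroups and $\theta_E$ is realised over $\co[1/p]$. This follows from the Witt-Berman theorem in the form $n=\sum\Ind_E^G\theta_E$.
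\item[(F5)] If $\bar f$ is trivial on the kernel of the decomposition map, then the class of $f$ in $D_\co(G)$ has $p$-power order. Indeed, $\bar f$ is then a function on Brauer characters with values in $(\co/p)^\times$, and so is the reduction of some $\Det(x)$ with $x\in\co[G]^\times$. The values of $f/\Det(x)$ are principal units.
\end{itemize}

\begin{lemma}\label{reduce}
Let $f\in U_{\ZZ_p}(G)$. Assume that, for every $H\le G$, every linear character $\nu$ of $H$ of order prime to $p$ and every $p$-group quotient $P$ of $H$, the function $\chi\mapsto f(\Ind_H^G\nu\chi)$ on $R(P)$ belongs to $\Det(\co[P]^\times)$. Then $f\in\Det(\ZZ_p[G]^\times)$.
\end{lemma}

\begin{proof}
If $E=C\times P$ is $p$-elementary, then $\co[E]=\prod_\nu\co[P]$, and so $\Res_Ef\in\Det(\co[E]^\times)$. By (F1) and (F4), the class of $f$ in $D_\co(G)$ has order prime to $p$.

The kernel of the decomposition map is generated by the elements $\Ind_H^G(\nu\psi-\nu)$, with $\nu$ as above and $\psi$ linear of $p$-power order. (This follows by Brauer induction from the case of nilpotent groups; cf.\ \cite[\S1]{De}.) The hypothesis implies that $\bar f$ is trivial on these elements. We conclude by (F5) and (F2).
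\end{proof}

The next result will be used to handle cyclotomic characters.

\begin{lemma}\label{brauer}
Let $N$ be a normal subgroup of $G$ such that $G/N$ is either cyclic or an abelian $2$-group. Let $J$ be the subgroup of $R(G)$ generated by the characters $\Ind_H^G\psi$, with $\psi$ linear and non-trivial on $H\cap N$. Then $R(G)=R(G/N)\oplus J$.
\end{lemma}

\begin{proof}
Taking $N$-invariants gives a retraction $R(G)\to R(G/N)$ that kills $J$. We must show that it is injective on $R(G)/J$.

Suppose first that $G$ is nilpotent, and let $\chi$ be irreducible and non-trivial on $N$. Some element of $N$ acts in $\chi$ as a non-trivial scalar. If we write $\chi=\Ind_H^G\psi$ with $\psi$ linear, then this element lies in $H$. Hence $\chi\in J$, as required.

In general, the nilpotent case and Brauer's theorem show that $R(G)/J$ is generated by the classes $[E,\theta]$ of $\Ind_E^G\theta$, with $E$ nilpotent and $\theta\in R(EN/N)$. The nilpotent case also shows that $[E',\theta]=[E,\theta]$ if $E'\le E$ and $E'N=EN$.

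We claim that $[E,\theta]$ depends only on $EN$ and $\theta$. If $G/N$ is a $2$-group, this follows from Sylow's theorem. Otherwise, let the coset $gN$ generate $EN/N$. Consider the equivalence relation on $gN$ generated by conjugacy and by lying in a common nilpotent subgroup. It suffices to show that there is only one equivalence class. Let $e$ be the indicator function on $EN$ of a class $\mathcal{E}$. On a nilpotent subgroup, $e$ is either zero or the restriction of the indicator function of $gN$. By Brauer's characterisation of characters, $[EN:N]e$ is thus a combination of characters with algebraic integer coefficients. Its mean value $|\mathcal{E}|/|N|$ is therefore an integer, and so $\mathcal{E}=gN$.

Fix a nilpotent subgroup $E_0$ with $E_0N=G$. By the claim, we need only use subgroups $E$ of $E_0$. Hence $\theta\mapsto[E_0,\theta]$ maps $R(G/N)$ onto $R(G)/J$. Its composite with the retraction is the identity, and the result follows.
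\end{proof}

\section{Whitehead orders of Galois groups}\label{wh}

We prove a version of Theorem \ref{whitehead} that allows for Euler factors. For a number field $F$, let $F_\infty=\bigcup F_n$ be its cyclotomic $\ZZ_p$-extension. Write $F_\nu$ for the extension cut out by a character $\nu$. If $f$ is a function on $R(G_K)$ and $\chi\in R(G_F)$, we abbreviate $f(\Ind_{G_F}^{G_K}\chi)$ to $f(\chi)$.

\begin{lemma}\label{small}
Let $B_0\le B$ be finite abelian groups, and let $b_1,\dots,b_m\in B_0$ have orders divisible by $p^{km}$. If $\delta\in(\co/p^k)[B]$ is killed by $\prod_i(1-b_i)$, then $\delta$ maps to zero in $(\co/p^k)[B/B_0]$.
\end{lemma}

\begin{proof}
The element $\prod_{i<m}(1-b_i)\delta$ is fixed by the subgroup $C$ of $\langle b_m\rangle$ of order $p^k$. It therefore maps to zero in $(\co/p^k)[B/C]$. The orders of the other $b_i$ in $B/C$ are divisible by $p^{k(m-1)}$, so we can use induction on $m$.
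\end{proof}

\begin{proposition}\label{key}
Let $K$, $f$ and $\lambda_{L/F}$ be as in Theorem \ref{whitehead}, without the assumption on Whitehead orders. Let $\mathscr{C}$ be either the class of all Galois extensions of number fields containing $K$, or the subclass of those unramified at infinity. Assume the following.
\begin{itemize}
\item[(i)] If $L/F\in\mathscr{C}$ is abelian, then $\lambda_{L/F}\in\ZZ_p[\Gal(L/F)]$.
\item[(ii)] If $L/F\in\mathscr{C}$ is nilpotent, there are $d\ge0$ and $1\ne\gamma\in\Gal(L_\infty/L)$ such that
\[
\Nrd(1-\gamma)^d\,\lambda_{L_n/F}\in\xi(\ZZ_p[\Gal(L_n/F)])\quad\text{for all }n.
\]
\end{itemize}
Then $\lambda_{L/F}\in\Nrd(\ZZ_p[\Gal(L/F)]^\times)$ for all $L/F\in\mathscr{C}$.
\end{proposition}

\begin{proof}
Let $\nu:G_F\to\co^\times$ have finite order prime to $p$, and let $M/F$ be a Galois $p$-extension with $MF_\nu/F\in\mathscr{C}$. Put $P=\Gal(M/F)$ and $u(\chi)=f(\nu\chi)$. By Lemma \ref{reduce}, it suffices to check the hypotheses of Proposition \ref{criterion} for $u$. The first follows from (i). Since $F$ and $M$ are arbitrary, we need only check the second for $P'=P$. Fix an abelian normal subgroup $A$ of $P$.

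Set $\Gamma=\Gal(F_\infty/F)$, $R=\co[[\Gamma]]$ and $R_n=\co[\Gal(F_n/F)]$. By (i), for $A\le H\le P$ there is an element $\tilde u_H\in R[H^{\rm ab}]$ whose value at each finite order character $\psi$ of $H^{\rm ab}\times\Gamma$ is $f(\nu\psi)$. Here $\nu\psi$ is viewed as a character of $G_{M^H}$. We shall show that
\[
\tilde u:=(\ver_H\tilde u_H)_H\in\fB_R+p^k\fG_R\quad\text{for every }k.
\]
It follows that $\tilde u\in\fB_R$, and the augmentation $R\to\co$ then gives what we need.

\smallskip
\emph{Step 1: enlarging the Galois group.} For each $H$, let $y\in G_F$ run over representatives of the non-trivial right cosets of $G_{M^H}$. Choose a prime $\mathfrak{q}\nmid2$ of $M$ that is totally split over $F$, and a Frobenius element $h\in G_M$ at $\mathfrak{q}$. The primes of $M^H$ below $\mathfrak{q}$ and $y\mathfrak{q}$ are distinct. By the Grunwald-Wang theorem, $G_{M^H}$ has characters of $p$-power order that are trivial at infinity and at the first prime, and unramified of arbitrarily large order at the second.

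We can therefore choose a Galois $p$-extension $M'/F$ in $\mathscr{C}$, containing $M$, such that for all $H$ and $y$ the element
\[
b_y:=yhy^{-1}h^{-1}
\]
has order at least $p^{k|P|}$ in $\Gal(M'/M^H)^{\rm ab}$. Note that $b_y$ is trivial in $P\times\Gamma$.

\smallskip
\emph{Step 2: from irreducible to induced characters.} Apply (ii) to $L=M'F_\nu$, fix $n$, and set $P_n=\Gal(M'_n/F)$ and $H_n=\Gal(M'_n/M^H)$. Taking $\nu$-components, we obtain $c_i\in\ZZ_p$ and square matrices $x_i$ over $\co[P_n]$ such that
\[
\Det(1-\gamma)(\chi)^d\,u(\chi)={\sum}_ic_i\Det(x_i)(\chi)
\]
for every \emph{irreducible} character $\chi$ of $P_n$. Consider
\[
\delta:=\Det(1-\gamma)_{H_n}^d\,u_{H_n}-{\sum}_ic_i\Det(x_i)_{H_n},
\]
which belongs to $\co[H_n^{\rm ab}]$ by (i). Let $\psi$ be a linear character of $H_n$. If $\Ind_{H_n}^{P_n}\psi$ is irreducible, then $\psi(\delta)=0$. If it is reducible, then Mackey's criterion gives $\psi(b_y)=1$ for some $y$. Hence $\prod_y(1-b_y)\delta=0$. By Lemma \ref{small}, the image of $\delta$ in $R_n[H^{\rm ab}]$ is divisible by $p^k$.

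Now map each $x_i$ to a matrix over $R_n[P]$, lift it to $R[P]$, and apply Lemma \ref{wall}. The maps $\ver_H$ are $\ZZ_p$-linear, so on letting $n$ vary we obtain
\begin{equation}\label{almost}
\alpha\tilde u\in\fB_R+p^k\fG_R,\qquad\alpha:=(\ver_H\Det(1-\gamma)^d_H)_H\in\fB_R.
\end{equation}

\smallskip
\emph{Step 3: removing the factor $\alpha$.} The image of $\gamma$ in $P\times\Gamma$ is a non-trivial element of $\Gamma$. So each component $\alpha_H$ of $\alpha$ belongs to $R$ and is non-zero in the domain $R/p$. Since $\alpha$ is a root of $\prod_H(X-\alpha_H)$, it divides $\prod_H\alpha_H$ in the ring $\fB_R$. By \eqref{almost}, this product kills the class of $\tilde u$ in $R\otimes(\fG/(\fB+p^k\fG))$. The latter module is a direct sum of modules $R/p^i$, on which $\prod_H\alpha_H$ acts injectively. The class of $\tilde u$ is therefore zero.
\end{proof}

Theorem \ref{whitehead} follows by taking $\mathscr{C}$ to be the class of all extensions and $d=0$.

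\begin{remark}\label{Q8}
It is essential to enlarge the group. Let $G$ be the quaternion group of order $8$, with central involution $z$. Then $z=\Nrd(1+z)-1$ is a unit of $\xi(\ZZ_2[G])$. It corresponds to the function that is $1$ on linear characters and $-1$ on the symplectic character. This function also gives an element of the group ring of each proper subquotient of $G$. By (F3), however, it is not the reduced norm of a unit.
\end{remark}

\section{$\mathscr{L}$-invariants and the leading term conjecture}\label{ltc}

\subsection{Review of the leading term conjecture}
We use the perfect complex $C_{L,S,T}$ of \cite{BKS}, as in \cite[\S5.1]{BMS}. It is acyclic outside degrees zero and one. Its $H^0$ is $\co^\times_{L,S,T}$, and its $H^1$ is an extension of $X_{L,S}$ by the ray class group $\Cl_S^T(L)$. By \cite[Prop.~5.1]{BMS}, the conjecture ${\rm LTC}(L/K)$ asserts the vanishing of
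\[
T\Omega(L/K):=\delta_G(\theta^*_{L/K,S,T}(0))-\chi_{\ZZ[G]}(C_{L,S,T},R_{L,S})\in K_0(\ZZ[G],\RR[G]),
\]
where $\delta_G$ is the extended boundary map and $\chi_{\ZZ[G]}$ the refined Euler characteristic. The following facts are known (see \cite[\S2]{Bu01}, \cite[Prop.~4.1]{BF} and \cite[\S6.1]{Bu11}).

\begin{itemize}
\item[(T1)] $T\Omega(L/K)$ is independent of $S$ and $T$, and is compatible with passage to subgroups and quotients of $G$. It vanishes if $L=K$.
\item[(T2)] It lies in $K_0(\ZZ[G],\QQ[G])=\bigoplus_pK_0(\ZZ_p[G],\QQ_p[G])$ if and only if Stark's conjecture holds for $L/K$. It has finite order if and only if the Strong Stark Conjecture holds.
\item[(T3)] Its image in $\Cl(\ZZ[G])$ vanishes if and only if $\Omega(L/K,3)=W_{L/K}$.
\item[(T4)] It vanishes if $L$ is abelian over $\QQ$ \cite{BG,Fl}.
\end{itemize}

The reduced norm identifies $K_0(\ZZ_p[G],\QQ_p[G])$ with the group of Galois-equivariant homomorphisms $R(G)\to\overline{\QQ}_p^\times$, modulo $\Det(\ZZ_p[G]^\times)$. Assume Stark's conjecture for all extensions of $K$. By (T1) and the compactness of the groups $\Det(\ZZ_p[G]^\times)$, there is then a single equivariant homomorphism
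\begin{equation}\label{f}
f:R(G_K)\to\overline{\QQ}_p^\times
\end{equation}
such that $\lambda_{L/F}=\sum_\chi f(\chi)e_\chi$ represents the $p$-component of $T\Omega(L/F)$ for every Galois extension $L/F$ above $K$.

\begin{proof}[Proof of Corollary \ref{lattice}]
The equality ${\rm LTC}_\xi(L/F)$ says that Stark's conjecture holds and that each $p$-component of $T\Omega(L/F)$ is represented by a unit of $\xi(\ZZ_p[\Gal(L/F)])$. It is thus a consequence of ${\rm LTC}(L/F)$. For the converse, apply Theorem \ref{whitehead} to \eqref{f}.
\end{proof}

\subsection{The consequence of integrality}

\begin{lemma}\label{stark}
If ${\rm RS}(L/K)$ holds for all cyclic extensions unramified at infinity, then Stark's conjecture holds for all Artin characters.
\end{lemma}

\begin{proof}
Call a representation of $G_F$ \emph{even} if all complex conjugations act trivially. For a linear character $\psi$ of $G_F$ that is not even, weak approximation gives a quadratic character $\eta$ such that $\psi\eta$ is even. Then
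\begin{equation}\label{eta}
\psi=\Ind_{G_{F_\eta}}^{G_F}(\psi|_{G_{F_\eta}})-\psi\eta,
\end{equation}
and both $\psi|_{G_{F_\eta}}$ and $\psi\eta$ are even. By Brauer induction and the class number formula, it is therefore enough to treat even linear characters $\psi\ne1$.

Take $L=F_\psi$, let $V$ be the set of archimedean places, and let $S\setminus V$ consist of the ramified places and one further non-split place. For an injective $\varphi$, the rationality of $\mathscr{L}^a_T(\varphi)$ gives Stark's conjecture for the faithful characters of $\Gal(L/F)$.
\end{proof}

\begin{lemma}\label{multiplier}
Let $L/K$ be unramified at infinity, and assume Stark's conjecture and ${\rm RS}(L/K)$. Let $S_0$ be a non-empty finite set of finite places of $K$ that contains the ramified places. If the cokernel of an endomorphism $b$ of $\ZZ_p[G]^d$ surjects onto $\ZZ_p\otimes X_{L,S_0}$, then
\[
\Nrd(b)\,\lambda_{L/K}\in\xi(\ZZ_p[G]).
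\]
In particular, if $G$ is abelian, then $\Fit_{\ZZ_p[G]}(\ZZ_p\otimes X_{L,S_0})\cdot\lambda_{L/K}\subseteq\ZZ_p[G]$.
\end{lemma}

\begin{proof}
Fix $T$. Choose a finite set of totally split places outside $S_0\cup T$ that contains the archimedean places and whose primes in $L$ generate the ray class group modulo $T$. Add $d$ further totally split places to obtain $V$, and put $S=S_0\cup V$ and $a=|V|$. We tensor all modules with $\ZZ_p$, and write $U=\co^\times_{L,S,T}$, $Y=Y_{L,V}$ and $W=\ZZ_p[G]^d$. Then $Y$ is free of rank $a$ and
\[
H^1(C_{L,S,T})=X_{L,S}\cong Y\oplus X_{L,S_0}.
\]
The valuations at the last $d$ places show that $U$ has a direct summand isomorphic to $W$.

Let $N\supseteq b(W)$ be the kernel of the given surjection $W\to X_{L,S_0}$. We can represent $C_{L,S,T}$ by a complex $\Pi\to Y\oplus W$ whose differential $\partial$ has kernel $U$ and image $N$. The lattice $\Pi$ has finite projective dimension and spans a free $\QQ_p[G]$-module of rank $a+d$. It is therefore free of that rank. The copy of $W$ in $U$ is saturated in $\Pi$, and so is a direct summand. Thus $\Pi=\Pi'\oplus W$, with $\partial(W)=0$ and $\Pi'\cong Y$.

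Choose $\sigma:W\to\Pi'$ with $\partial\sigma=b$, and define
\[
\tilde\varphi:\Pi'\oplus W\to\Pi'\cong Y,\qquad(x,y)\mapsto x-\sigma(y).
\]
The map $\Phi=(\tilde\varphi,\partial):\Pi\to Y\oplus W$ has reduced norm $\Nrd(b)$, up to a factor in $\Nrd(\ZZ_p[G]^\times)$. Let $\varphi:U\to Y\subseteq X_{L,S}$ be the restriction of $\tilde\varphi$. We claim that, up to such a factor,
\begin{equation}\label{formula}
\mathscr{L}^a_T(\varphi)=\lambda_{L/K}\Nrd(\Phi).
\end{equation}

At a character that occurs in $X_{L,S_0}$, both sides vanish. For the other characters, identify $\CC$ with $\overline{\QQ}_p$. By the definition of $T\Omega$, for suitable bases one has $\theta^*_{L/K,S,T}(0)=\lambda_{L/K}\Nrd(\Psi)$, where $\Psi$ is equal to $R_{L,S}$ on $\overline{\QQ}_p\otimes U$ and to $\partial$ on a complement. At these characters, $\Phi\Psi^{-1}$ is block triangular, with diagonal blocks $\varphi R_{L,S}^{-1}$ and the identity. This proves \eqref{formula}.

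By ${\rm RS}(L/K)$ and $p$-adic continuity in $\varphi$, the left hand side of \eqref{formula} belongs to $\xi(\ZZ_p[G])$. The last assertion follows because the Fitting ideal is generated by the determinants of such endomorphisms $b$.
\end{proof}

\section{Abelian extensions}\label{ab}

In this section we assume ${\rm RS}(L/F)$ for all abelian extensions unramified at infinity. By Lemma \ref{stark} we can fix $f$ as in \eqref{f}, with $K=\QQ$.

\begin{proposition}\label{abelian}
The values of $f$ are units, and $\lambda_{L/F}\in\ZZ_p[\Gal(L/F)]$ for every abelian extension $L/F$ that is unramified at infinity.
\end{proposition}

Fix $F$, let $\mathcal{A}$ be the Galois group of its maximal abelian extension unramified at infinity, and set $\Lambda=\ZZ_p[[\mathcal{A}]]$. Write $\mathcal{A}_v$ for the decomposition group of a place $v$. We shall construct $\tilde\lambda\in\Lambda$ such that
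\begin{equation}\label{interp}
\chi(\tilde\lambda)=f(\chi)
\end{equation}
for every character $\chi$ of $\mathcal{A}$ of finite order.

This suffices. Indeed, it shows that $f$ is integral on even linear characters. If $L/F$ is abelian and unramified at infinity, then the product of the values of $f$ on the characters of $\Gal(L/F)$ is $f(1_{G_L})$, which is a unit by (T1). So each of these values is a unit. By \eqref{eta} and Brauer induction, all values of $f$ are units.

\subsection{Characters without trivial zeros}

\begin{lemma}\label{step1}
There is an element $\tilde\lambda\in\Lambda$ such that \eqref{interp} holds whenever $\chi(\mathcal{A}_v)\ne1$ for all $v\mid p$.
\end{lemma}

\begin{proof}
Write $\mathcal{A}=\Delta\times\Gamma$, where $\Gamma\cong\Gal(F_\infty/F)$ and $\Delta$ fixes $F_\infty$. Let $\Delta'$ be a finite quotient of $\Delta$ and $\Lambda'=\ZZ_p[[\Delta'\times\Gamma]]$. Let $S_0$ be the set of places that ramify in the corresponding extension, and $X$ the inverse limit of the modules $\ZZ_p\otimes X_{L,S_0}$ over its finite layers $L$. By Lemma \ref{multiplier},
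\begin{equation}\label{fit}
\text{for each }\omega\in\Fit_{\Lambda'}(X),\text{ the function }\chi\mapsto\chi(\omega)f(\chi)\text{ belongs to }\Lambda'.
\end{equation}
An open subgroup of $\Gamma$ acts trivially on $X$, so we can take $\omega=(1-\gamma)^d$ with $1\ne\gamma\in\Gamma$. There is thus a unique $\lambda'\in\Lambda'[1/\omega]$ that interpolates $f$ at almost all characters. By uniqueness, the elements $\lambda'$ are compatible as $\Delta'$ varies.

Let $\alpha=\prod_{v\mid p}(1-g_v)$, with any $g_v\in\mathcal{A}_v$. We claim that $\alpha\lambda'\in\Lambda'$. Since $\omega$ is not a zero-divisor modulo $p$, it suffices to show that $\alpha\lambda'\in\Lambda'[1/p]$. This can be checked on the component of each character $\theta$ of $\Delta'$, and we can assume that $\theta$ is faithful. Then $\theta$ is non-trivial on the inertia group of each $v\in S_0$ prime to $p$. Hence the $\theta$-component of $X[1/p]$ embeds in a direct sum over $v\mid p$ of cyclic modules, killed by $1-g_v$. Its Fitting ideal over the principal ideal domain $\ZZ_p[\theta][[\Gamma]][1/p]$ therefore contains $\alpha$, and the claim follows from \eqref{fit}. The same argument shows that $\lambda'$ interpolates $f$ at each $\chi$ for which some such $\alpha$ has $\chi(\alpha)\ne0$.

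In the limit we obtain elements $\mu_\alpha=(\alpha\lambda')_{\Delta'}$ of $\Lambda$, with $\alpha'\mu_\alpha=\alpha\mu_{\alpha'}$. Choose $\alpha$ so that each $g_v$ has non-trivial image in $\Gamma$. Choose $\alpha'$ so that each $g'_v$ lies in $\Delta$ and generates a group isomorphic to $\ZZ_p$. This is possible because $\mathcal{A}_v$ has $\ZZ_p$-rank $1+[F_v:\QQ_p]\ge2$.

By Lemma \ref{small}, $1-g$ is not a zero-divisor in a commutative Iwasawa algebra if the order of $g$ is divisible by $p^\infty$. So $\Lambda/\alpha$ has a filtration with quotients $\ZZ_p[[\mathcal{A}/\overline{\langle g_v\rangle}]]$, and $\alpha'$ acts injectively on each of them. Hence $\alpha$ divides $\mu_\alpha$, and we take $\tilde\lambda=\mu_\alpha/\alpha$.
\end{proof}

\subsection{Non-cyclotomic characters}
Call a linear character of $G_F$ \emph{cyclotomic} if it factors through $\Gal(F(\mu_{p^\infty})/F)$.

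\begin{lemma}\label{step2}
The equality \eqref{interp} holds if $\chi$ is not cyclotomic.
\end{lemma}

\begin{proof}
Let $n$ be a large power of $p$. Below, `bounded' means bounded independently of $n$. Put $w=|\mu_{p^\infty}(F)|$.

Let $B$ be the group of classes in $F^\times/F^{\times n}$ whose valuations outside $p$ are divisible by $n$. It has a bounded number of generators. Let $B_0$ be the subgroup of classes that become $n$-th powers in $F(\mu_n)$. It embeds in $H^1(\Gal(F(\mu_n)/F),\mu_n)$, which is killed by $w$ because the Galois group is abelian and acts trivially on its own cohomology.

If $\beta\in B\setminus B_0$, then $\chi$ and the Kummer character of $\beta$ are both non-trivial on $G_{F(\mu_n)}$, and so are simultaneously non-trivial on some element. We apply the Chebotarev theorem successively to elements of order $p$ of $B/B_0$. This gives a set $\Sigma$, of bounded size, of primes $q\nmid p$ with $\chi(\mathcal{A}_q)\ne1$, such that every element of $B$ that is an $n$-th power at all $q\in\Sigma$ lies in $B_0$.

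By class field theory, local characters of exponent $n$ at the places above $p\infty$ extend to a global character of exponent $n$, unramified outside $\Sigma$ and $p\infty$, provided that their product is trivial on these elements of $B$. This condition holds for $w$-th powers of local characters. So there is a character $\psi$ of $\mathcal{A}$ of exponent $n$ that is unramified outside $\Sigma$ and has order $n/w$ on $\mathcal{A}_v$ for each $v\mid p$.

Put $L=F_\chi F_\psi$ and $G=\Gal(L/F)$. We can choose $S_0$ of bounded size, containing the ramified places, such that $\chi(\mathcal{A}_v)\ne1$ for all $v\in S_0$. The module $X_{L,S_0}\otimes_{\ZZ[G]}\ZZ_p[\chi]$ has a bounded number of generators. It is killed by $p^2$, since both $Y_{L,S_0}\otimes_{\ZZ[G]}\ZZ_p[\chi]$ and ${\rm Tor}_1^{\ZZ[G]}(\ZZ,\ZZ_p[\chi])$ are killed by $p$. Hence $\Fit_{\ZZ_p[G]}(\ZZ_p\otimes X_{L,S_0})$ contains an element $\omega$ for which $\chi(\omega)$ has bounded valuation.

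By Lemma \ref{multiplier}, $y:=\omega(\lambda_{L/F}-\tilde\lambda)$ belongs to $\ZZ_p[G]$. By Lemma \ref{step1}, it can be non-zero only at characters $\chi^i\psi^j$ that are trivial on some $\mathcal{A}_v$ with $v\mid p$. For these, $\psi^j$ has bounded order. Thus $y$ is fixed by a subgroup $G_0$ of $G$ of bounded index, and so $\chi(y)$ is divisible by $|G_0|$. Since $n/w$ divides $|G|$, letting $n$ grow gives $f(\chi)=\chi(\tilde\lambda)$.
\end{proof}

\subsection{Cyclotomic characters}
Let $\chi$ be any character of $\mathcal{A}$ of finite order. We apply Lemma \ref{brauer} to $\Ind_{G_F}^{G_\QQ}\chi$, taking for $N$ the image of $G_{\QQ(\mu_{p^\infty})}$. This gives an identity
\[
\Ind_{G_F}^{G_\QQ}\chi={\sum}_in_i\Ind_{G_{E_i}}^{G_\QQ}\psi_i\qquad(n_i\in\ZZ),
\]
in which each $\psi_i$ is linear, and either $E_i=\QQ$ or $\psi_i$ is not cyclotomic. In the second case we can assume that $\psi_i$ is even. For this, use \eqref{eta} with $\eta$ ramified at a prime away from $p$ at which $\psi_i$ is unramified; both characters on the right of \eqref{eta} are then non-cyclotomic.

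Let $\rho$ run over the finite order characters of $\Gal(\QQ_\infty/\QQ)$. Then
\[
f(\chi\rho)={\prod}_if(\psi_i\rho)^{n_i}.
\]
By (T4), or by Lemma \ref{step2} over $E_i$, each function $\rho\mapsto f(\psi_i\rho)$ is given at \emph{every} $\rho$ by an Iwasawa power series, and has no zeros. By Lemma \ref{step1}, the left hand side agrees with the power series $\rho\mapsto(\chi\rho)(\tilde\lambda)$ at almost all $\rho$. We thus obtain an identity of power series. Evaluating it at $\rho=1$ gives \eqref{interp}, and completes the proof of Proposition \ref{abelian}.

\section{The proof of Theorem \ref{main}}\label{last}

That (b) implies (a) is proved in \cite[Th.~6.1(i) and Rem.~6.3]{BMS}. We now assume (a) and keep the function $f$ of \S\ref{ab}.

\subsection{The leading term conjecture}
We apply Proposition \ref{key} to the class of extensions unramified at infinity. Proposition \ref{abelian} shows that $f$ has unit values and satisfies hypothesis (i).

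For (ii), let $L/F$ be nilpotent and unramified at infinity, and let $S_0$ be the set of places that ramify in $L_\infty/F$. Only finitely many places of $L_\infty$ lie above $S_0$, say $d$, and some $1\ne\gamma\in\Gal(L_\infty/L)$ fixes all of them. This element is central in $\Gal(L_\infty/F)$. Each $X_{L_n,S_0}$ is generated by $d$ elements and is killed by $1-\gamma$. So (ii) follows from Lemma \ref{multiplier}, with $b$ the scalar $1-\gamma$.

The $p$-component of $T\Omega(L/F)$ therefore vanishes whenever $L/F$ is unramified at infinity. Since $p$ is arbitrary, this proves (b).

As $f$ has unit values for all $p$, (T2) gives the Strong Stark Conjecture. Now let $p$ be odd. Take $F$, a character $\nu$ of $G_F$ of order prime to $p$, and a $p$-extension of $F$ with group $P$. If $\nu$ is even, then $\chi\mapsto f(\nu\chi)$ belongs to $\Det(\co[P]^\times)$ by (b). Otherwise \eqref{eta}, with $\psi=\nu$, writes this function as a quotient of two functions of the first kind. Lemma \ref{reduce} now proves (c).

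\subsection{Chinburg's conjecture}
By (c), $T\Omega(L/K)$ is equal to its $2$-component. We take $p=2$ and show that its image in the class group vanishes. By (T3), this proves (d). By (T1), we are free to enlarge the extension.

\subsubsection{$2$-extensions}\label{two}
Let $M_0/F$ be a Galois $2$-extension. Each irreducible symplectic character of $\Gal(M_0/F)$ is induced from a two-dimensional symplectic character $\chi_0$ of a subgroup \cite{Ma}. Complex conjugations act in $\chi_0$ by $\pm1$. So there is a character $\eta$ of order at most two, over the corresponding subfield, such that $\chi_0\eta$ is even.

Choose a Galois $2$-extension $M/F$, with group $P$, that contains $M_0$ and the fields cut out by these characters $\eta$. We also require that, for each real place $v$ of $F$, the group $P$ has a quadratic character $\eta_v$ that is odd at $v$ only.

Write $\log f=\sum\ell_gg\in\QQ_2[\Conj(P)]$, as in the proof of Proposition \ref{criterion}, and put
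\[
m={\sum}_gm_gg:={\sum}_g\ell_g\bigl(g-\tfrac12g^2\bigr).
\]
This is the integral logarithm of Oliver and Taylor. It commutes with passage to quotients, and has coefficients in $\ZZ_2$ when $f\in\Det(\ZZ_2[P]^\times)$ \cite[Th.~6.2]{Ol}. For $H\le P$, the corresponding element for $\Res_Hf$ is
\begin{equation}\label{res}
{\sum}_gm_g\sum y^{-1}g^ly,
\end{equation}
where the inner sum is over the cycles of $g$ on $P/H$, with $yH$ a point of the cycle and $l$ its length. This holds because a cycle of length $l>1$ splits into two cycles of $g^2$.

\begin{lemma}
All coefficients $m_g$ belong to $\ZZ_2$.
\end{lemma}

\begin{proof}
By (b) we can assume that $F$ has a real place. We first make an observation that applies to any Galois $2$-extension of $F$ containing $M$. Suppose that the centraliser $H$ of $g$ contains no complex conjugation. Then \eqref{res} is integral, by (b). Its coefficient at $g$ is $m_g$ plus an integral combination of coefficients $m_{g'}$, where $g'$ has larger order than $g$ and has $g$ as a power. The centraliser of such a $g'$ lies in $H$. Descending induction on the order gives $m_g\in\ZZ_2$.

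Next, there is a Galois $2$-extension $M'/F$ containing $M$ such that
\begin{equation}\label{cent}
\text{the centraliser of a complex conjugation $c$ in $\Gal(M'/F)$ has image $\langle c\rangle$ in $\Gal(M/F)$.}
\end{equation}
Indeed, for each place $w$ of $M$ above a real place, with complex conjugation $c$, choose $\beta\in M^c$ that is negative only at the real place below $w$. Let $M'$ contain all the elements $\sqrt\beta$. If $x$ commutes with the complex conjugation at a place above $w$, then $\beta$ is negative at the place below $xw$. Hence $xw=w$.

Applying the observation to $M'$ and projecting to $P$, we find that $m_g\in\ZZ_2$ unless $g$ is trivial or is the complex conjugation $c_v$ at a real place $v$. If $C$ has order at most two, then $D_{\ZZ_2}(C)$ is trivial. Projecting by $\eta_v$ therefore shows that $m_{c_v}\in\ZZ_2$, and projecting to the trivial group then shows that $m_1\in\ZZ_2$.
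\end{proof}

By \cite[Th.~6.6]{Ol}, an element $\sum a_gg$ of $\co[\Conj(P)]$ is the integral logarithm of a unit if and only if $\prod(-g)^{{\rm Tr}(a_g)}=1$ in $\pm P^{\rm ab}$. This holds for $m$ if $[\co:\ZZ_2]$ is divisible by $2|P|$. Hence
\[
f=u\cdot\Det(x)\quad\text{on }R(P),
\]
where $x\in\co[P]^\times$ and the values of $u$ are roots of unity. After multiplying $x$ by a root of unity of odd order, these values lie in $\mu_{2^\infty}$. Then $u$ commutes with $\Gal(\QQ_2(\mu_{2^\infty})/\QQ_2)=\Gal(\QQ(\mu_{2^\infty})/\QQ)$, and so defines a central unit of $\QQ[P]$ of finite order. By (F2), $u$ represents $T\Omega(M/F)$.

On a subquotient of $P$ that is unramified at infinity, (b) and (F3) show that $u$ has the form $\Det(\pm g)$. It is therefore trivial on the symplectic characters of such a subquotient. The identity \eqref{eta} remains valid with $\psi$ replaced by $\chi_0$ when $\eta\ne1$. It follows that $u$ is trivial on all irreducible symplectic characters of $P_0=\Gal(M_0/F)$.

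By the Hasse-Schilling-Maass theorem, the image of $u$ in $\QQ[P_0]$ is thus the reduced norm of an element of $K_1(\QQ[P_0])$. The boundary of this element vanishes at odd primes, where the group ring is a maximal order, and so is equal to $T\Omega(M_0/F)$. Hence $T\Omega(M_0/F)$ maps to zero in $\Cl(\ZZ[P_0])$.

\subsubsection{The general case}
We can assume that $G=\Gal(L/\QQ)$ and $\sqrt{-1}\in L$. The construction used for \eqref{cent} gives a Galois extension $L'\supseteq L$ of $\QQ$, with group $G'$, such that the centraliser of each complex conjugation $c$ has image $\langle c\rangle$ in $G$. Consequently, if a nilpotent subgroup $E=E_2\times E_{\rm odd}$ of $G'$ contains a complex conjugation, then $E_{\rm odd}$ has trivial image in $G$. If a subgroup contains no complex conjugation, then the restriction of $f$ to it has trivial class, by (b). Let $\tau=T\Omega(L/\QQ)\in D_{\ZZ_2}(G)$.

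We first show that $\tau$ has $2$-power order. By (F5), it suffices to show that $\bar f(\chi)=1$ for each $\chi\in R(G)$ in the kernel of the decomposition map. Let $\eta_0$ be the character of $\QQ(\sqrt{-1})$. Then $\bar f(1-\eta_0)\in\mathbb{F}_2^\times$ is trivial, and $\chi(c)$ is an even integer. After subtracting a multiple of $1-\eta_0$, we can thus assume that $\chi(c)=0$.

By Brauer's theorem, $\chi=\sum_E\Ind_E^{G'}(\theta_E\chi)$ with $E$ nilpotent and $\theta_E\in R(E)$. Only the subgroups $E$ that contain a complex conjugation need to be considered. For a cyclic group $C$, let $j_C\in R(C)$ be $|C|$ times the indicator function of its generators. Then
\[
|E_2|\,\theta_E\chi={\sum}_{C\le E_2}\Ind_{C\times E_{\rm odd}}^E(j_C\theta_E\chi).
\]
A complex conjugation is not a square, so it generates any such $C$ that contains it. For these $C$ we have $j_C\chi=0$ on $C\times E_{\rm odd}$. The remaining terms lie in the kernel of the decomposition map for subgroups without complex conjugation, and so $\bar f$ is trivial on them. Since $\overline{\mathbb{F}}_2^\times$ has no $2$-torsion, $\bar f(\chi)=1$.

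Now apply (F4) in $G'$ and project to $G$. This shows that $\tau$ is, in $D_\co(G)$, a sum of classes induced from $2$-subgroups. By Dress's description of the idempotents of the localised Burnside ring \cite{Dr}, an odd multiple $n$ of the indicator function of the $2$-elements of $G$ has the form $\sum_Pa_P\Ind_P^G1$, where $P$ runs over $2$-subgroups and $a_P\in\ZZ$. This virtual character acts as multiplication by $n$ on classes induced from $2$-subgroups. Using (F2), we obtain
\[
n\tau={\sum}_Pa_P\Ind_P^G\,T\Omega(L/L^P)\quad\text{in }D_{\ZZ_2}(G).
\]
By \S\ref{two}, the right hand side maps to zero in $\Cl(\ZZ[G])$. As $n$ is odd and $\tau$ has $2$-power order, $\tau$ also maps to zero. This proves (d), and completes the proof of Theorem \ref{main}. \qed

\end{document}
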